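\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PT}{\mathbb{PT}}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\tY}{\tilde Y}
\newcommand{\te}{\tilde e}
\newcommand{\tr}{\,\mathrm{tr}\,}
\newcommand{\vol}{\,\mathrm{vol}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propn}{Proposition}

\begin{document}
\title{Ambitwistor Lagrangians for Yang-Mills theory\\ in curved space and for conformal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an ambitwistor Chern-Simons Lagrangian for Yang-Mills fields on an arbitrary smooth oriented four-dimensional space-time of any signature. Its measure is $(\d\alpha)^3$, where $\alpha$ is an abelian potential on a circle bundle over the space of null directions. In flat Euclidean space it is the Lagrangian of Mason and Skinner. Eliminating the auxiliary fields gives the Yang-Mills action off shell, and in a harmonic gauge on the fibres this elimination is not corrected at any loop order. When $\alpha$ is itself allowed to vary, the Chern-Simons form $\alpha\wedge(\d\alpha)^4$ is an ambitwistor Lagrangian for full conformal gravity. It reduces to the square of the Weyl tensor, together with a Maxwell term and the Gauss-Bonnet density.
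\end{abstract}

\section{Introduction}

The complex null geodesics of a four-dimensional space-time form its ambitwistor space $\A$. Unlike twistor space, it exists without any condition on the Weyl curvature, and it treats the two chiralities alike. Field equations are expressed on $\A$ by the existence of formal neighbourhoods, or thickenings. The Yang-Mills equations appear at third order, Witten (1978), Isenberg, Yasskin \& Green (1978), and the Bach equations of conformal gravity at fifth order, Baston \& Mason (1987), LeBrun (1991).

Much less is known about actions. Movshev (2004) and Mason \& Skinner (2005) saw that a Chern-Simons theory can be written on an eight-dimensional Cauchy-Riemann (CR) submanifold of $\A$, and the latter reduced the bosonic theory to the Yang-Mills action. The strongest subsequent result that we know is that of Borsten, Jur\v{c}o, Kim, Saemann \& Wolf (2025), who proved that an $\mathcal N=3$ version is equivalent to super Yang-Mills theory at tree level. These equivalences are for flat Euclidean space, and the last two papers both leave the question of loops open. For conformal gravity there are chiral actions on twistor space, Mason (2005), Adamo \& Mason (2014), but we know of no ambitwistor action.

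The measure used by Mason and Skinner comes from $\PT\times\PT^*$, which has no counterpart for a general metric. We observe that this measure is the cube of a closed 2-form $\Omega=\d\alpha$, and that $\Omega$ does have a curved counterpart. It is a power series in a parameter $t$ transverse to ambitwistor space, and a thickening of order $m$ is described by the equation $\Omega^4=O(t^{m+1})$. This leads to three results.
\begin{enumerate}
\item For every smooth metric, of any signature, the action $\int\Omega^3\wedge\mathrm{CS}(a)$ reduces off shell to the Yang-Mills action, for bundles of any topology (Theorem \ref{thmYM}).
\item The action $\int\alpha\wedge\Omega^4$ reduces off shell to that of conformal gravity with one Maxwell field (Theorem \ref{thmG}).
\item In the gauge theory, the reduction is exact to all orders of perturbation theory (Theorem \ref{thmloop}). This appears to be new even in flat space.
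\end{enumerate}
Fields are complex throughout, and we do not treat supersymmetry.

Several ingredients are familiar. The first two terms of $\alpha$ are the symplectic potential of a massless particle with helicity proportional to $t$, as in Souriau's (1974) description of spinning particles and, in flat space, Penrose \& MacCallum (1973). Symplectic methods entered the theory of thickenings with the Poisson thickenings of LeBrun (1991). Chern-Simons forms multiplied by a closed 2-form occur in Nair \& Schiff (1990), and rank conditions as equations of motion in Ba\~nados, Garay \& Henneaux (1996).

The earlier constructions are recalled in \S\ref{review}. In \S\ref{geometry} we describe the curved CR geometry and construct its thickening. The two Lagrangians are defined in \S\ref{lagrangians} and reduced to space-time in \S\ref{reduction}. Loops are treated in \S\ref{pert}.

\section{The flat and analytic constructions}\label{review}

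The results in this section are for comparison and are not used in our proofs. Flat ambitwistor space is the quadric $Z\cdot W=0$ in $\PT\times\PT^*$.

\begin{thm}[Witten (1978), Isenberg, Yasskin \& Green (1978)]
Holomorphic connections on a convex region of complex Minkowski space correspond to holomorphic bundles on its ambitwistor space that are trivial on the quadric of null geodesics through each point. The connection satisfies the Yang-Mills equations if and only if the bundle extends to the third formal neighbourhood in $\PT\times\PT^*$.
\end{thm}

LeBrun (1986) extended this to backgrounds with self-dual Weyl curvature. For a general analytic metric the thickening must itself be constructed. Baston \& Mason (1987) and LeBrun (1991) found that the first obstruction is the Bach tensor, at fifth order.

Mason \& Skinner (2005) restrict to the locus $Z\cdot\hat W=0$, where the hat denotes Euclidean conjugation. Their action is
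\begin{equation}\label{MS}
\int_{Z\cdot\hat W=0}\mathrm{CS}(a)\wedge\dbar\Big(\frac1{(Z\cdot W)^4}\Big)\wedge D^3Z\wedge D^3W .
\end{equation}
By Stokes' theorem this is a residue: the limit of the integral of $\mathrm{CS}(a)\wedge D^3Z\wedge D^3W/(Z\cdot W)^4$ over the boundary of a small tube around $Z\cdot W=0$. That boundary is a nine-dimensional circle bundle, and it is the object that we generalize.

\section{The CR ambitwistor space $\A_M$ of a curved space-time}\label{geometry}

\subsection{Frames and structure equations}

Let $M$ be an oriented four-manifold, $P\to M$ a principal $SO(4)$ bundle, and $\vartheta:T_\C M\to P\times_{SO(4)}\C^4$ an isomorphism. This complex vielbein defines a complex metric $g$ and a volume form $\mathrm{vol}$. Every real metric of any signature arises in this way, because its complexified frame bundle reduces from $SO(4,\C)$ to the maximal compact subgroup. No spin structure is needed.

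The vielbein and the Levi-Civita connection give a frame of $T_\C P$. Its vertical part consists of two commuting $\mathfrak{sl}_2$ triples $(e,f,h)$ and $(\te,\tilde f,\tilde h)$, with $[e,f]=h$. Its horizontal part is an orthonormal frame $X_1,\dots,X_4$, which we replace by
$$
Y=\frac{X_1+iX_2}{\sqrt2},\quad \tY=-\frac{X_1-iX_2}{\sqrt2},\quad
V=\frac{X_3+iX_4}{\sqrt2},\quad U=\frac{X_3-iX_4}{\sqrt2}.
$$
Thus $g(V,U)=1=-g(Y,\tY)$. We choose the triples so that $h$ has eigenvalue $+1$ on $V,Y$ and $-1$ on $\tY,U$, and so that the non-zero brackets of $e,f$ with horizontal vectors are
\begin{equation}\label{brackets}
[e,U]=Y,\quad [e,\tY]=V,\quad [f,V]=\tY,\quad [f,Y]=U .
\end{equation}
The second triple acts in the same way with $Y$ and $\tY$ exchanged.

Put $H=\frac12(h+\tilde h)$ and $H'=\frac12(h-\tilde h)$. We name the dual coframe as follows:
$$
\begin{array}{cccccccccc}
V&Y&\tY&U&e&\te&f&\tilde f&H&H'\\
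v&y&\tilde y&u&\sigma&\tilde\sigma&\tau&\tilde\tau&n&\gamma
\end{array}
$$
Three of Cartan's structure equations will be needed:
\begin{equation}\label{structure}
\begin{aligned}
\d u&=n\wedge u+y\wedge\tau+\tilde y\wedge\tilde\tau,\\
\d v&=-n\wedge v-\sigma\wedge\tilde y-\tilde\sigma\wedge y,\\
\d\gamma&=-\sigma\wedge\tau+\tilde\sigma\wedge\tilde\tau+\rho .
\end{aligned}
\end{equation}
Here $\rho(X,X')=-g(R(X,X')Y,\tY)$ is a horizontal 2-form. The function $K=-\rho(Y,\tY)$ is the sectional curvature of the plane $X_1\wedge X_2$. For any 2-form $F$ on $M$, (\ref{brackets}) and the pair symmetry of the Riemann tensor give
\begin{equation}\label{raise}
\begin{aligned}
e\,F(Y,\tY)&=-F(V,Y), &\qquad e\,K&=2\rho(V,Y),\\
\te\,F(Y,\tY)&=F(V,\tY), & \te\,K&=-2\rho(V,\tY).
\end{aligned}
\end{equation}

Let $N$ be the quotient of $P$ by the circle generated by $iH'$, and let $\A_M$ be the quotient by the maximal torus. Then $\A_M$ is the eight-dimensional bundle of complex null directions, with fibre $Q=\CP^1\times\CP^1$, and $N\to\A_M$ is a circle bundle. We write $p$ for the projections to $M$, and compute with forms on $N$ by pulling them back to $P$.

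A form on $N$ has \emph{homogeneity} $j$ if it has eigenvalue $j$ under the Lie derivative along $H$. Functions of homogeneity $j$ are sections of $\CO(j,j)\to\A_M$. The forms $u$ and $v$ descend to $N$, with homogeneities $1$ and $-1$. The form $\gamma$ is a connection on $P\to N$, and $\d\gamma$ descends to $\A_M$.

By (\ref{structure}), $\d u$ has rank six on $N$. Its kernel and a complement are
$$
\CD=\mathrm{span}(V,e,\te),\qquad \CT=\mathrm{span}(Y,\tY,U,f,\tilde f,H).
$$
The vectors $V,e,\te$ commute, so $\CD$ is integrable. In Riemannian signature it is the CR structure on $\A_M$ considered by Movshev (2004). In other signatures it contains real vectors over the real null directions. This does no harm, since we use only integrability and never map $\A_M$ into a space of geodesics.

Let $\langle\,\cdot\,\rangle$ denote the average over the fibres of $P$. The 9-form $\nu=(\d u)^3\wedge v\wedge\sigma\wedge\tilde\sigma$ is the product of $\mathrm{vol}$ with an invariant fibre volume form. We absorb a constant into $\int_N$ so that $\int_N q\,\nu=\int_M\langle q\rangle\vol$.

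Write $R$ for the scalar curvature, and $C^2=C_{abcd}C^{abcd}$ and $\mathring R^2=\mathring R_{ab}\mathring R^{ab}$ for the squares of the Weyl and trace-free Ricci tensors.

\begin{lemma}\label{averages}
If $F$ is a 2-form on $M$ and $s=F(Y,\tY)$, then
$$
\langle s\rangle=\langle Ks\rangle=0,\quad \langle s^2\rangle=-\frac{F_{ab}F^{ab}}{12},\quad
\langle K\rangle=\frac R{12},\quad
\Big\langle\Big(K-\frac R{12}\Big)^2\Big\rangle=\frac{C^2}{120}+\frac{\mathring R^2}{36}.
$$
\end{lemma}

\begin{proof}
We have $s=iF(X_1,X_2)$. This is odd under reversal of the plane, whereas $K$ is even. Each of the twelve off-diagonal components of $F$ has the same mean square, which gives $\langle s^2\rangle$.

Write $X_1\wedge X_2=(\omega^++\omega^-)/\sqrt2$, where $\omega^\pm$ range independently over the unit spheres of self-dual and anti-self-dual bivectors. The block decomposition of the curvature operator gives
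$$
K=\tfrac1{12}R+\tfrac12C^+(\omega^+,\omega^+)+\tfrac12C^-(\omega^-,\omega^-)+\Phi(\omega^+,\omega^-),
$$
where $C^\pm$ are trace-free, $\tr(C^+)^2+\tr(C^-)^2=\frac14C^2$ and $\tr\Phi\Phi^T=\frac14\mathring R^2$. The four terms are mutually orthogonal. The second and fourth moments of the sphere give $\langle C^\pm(\omega^\pm,\omega^\pm)^2\rangle=\frac2{15}\tr(C^\pm)^2$ and $\langle\Phi(\omega^+,\omega^-)^2\rangle=\frac19\tr\Phi\Phi^T$. These are polynomial identities, so they hold for complex tensors.
\end{proof}

\subsection{The Penrose transform}

The exterior derivative induces an operator $\dbar_B$ on forms restricted to $\CD$. We allow these forms to take values in a bundle with connection pulled back from $M$. Then $\dbar_B=\dbar_Q+v\wedge\nabla_V$, where $\dbar_Q$ is the Dolbeault operator of the fibres.

The fibrewise holomorphic sections of $\CO(m,m)$ vanish for $m<0$. For $m=0,1,2$ they are, respectively,
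\begin{equation}\label{hol}
\phi,\qquad b(V),\qquad k(V,V),
\end{equation}
where $\phi$ is a function, $b$ a 1-form and $k$ a trace-free symmetric tensor on $M$.

\begin{lemma}\label{penrose}
Let $\psi$ be a $\dbar_B$-closed form of homogeneity $j$.

(a) If $\psi$ is a 1-form, it is the sum of an exact form and $q\,v$, where $q$ is a fibrewise holomorphic section of $\CO(j+1,j+1)$.

(b) If $\psi$ is a 2-form, it is exact provided that $\langle q\,\psi(e,\te)\rangle=0$ for every fibrewise holomorphic section $q$ of $\CO(-j-2,-j-2)$.
\end{lemma}

\begin{proof}
Write $\psi=\psi'+v\wedge\psi''$, where $\psi'$ and $\psi''$ are Dolbeault forms on the fibres with values in $\CO(j,j)$ and $\CO(j+1,j+1)$. The K\"unneth formula gives $H^1(Q,\CO(m,m))=0$ for all $m$. So $\psi'=\dbar_Q\mu$ in case (a), and the same holds in case (b) by Serre duality. After subtracting $\dbar_B\mu$ we may assume $\psi'=0$, and then $\dbar_Q\psi''=0$. This proves (a). In case (b), $\psi''=\dbar_Q\mu'$ and hence $\psi=-\dbar_B(\mu'v)$. The primitives can be chosen smoothly and globally on $M$ by using the $SO(4)$-invariant Green's operator of $Q$.
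\end{proof}

\subsection{Thickenings}

Let $t$ be a formal parameter, and consider series
\begin{equation}\label{alpha}
\alpha=u+t(\gamma+\alpha_1)+t^2\alpha_2+t^3\alpha_3+\cdots,\qquad \Omega=\d\alpha,
\end{equation}
where $\alpha_k$ is a 1-form on $N$ of homogeneity $1-k$. Then $\Omega$ is a closed 2-form on $N$, non-degenerate on $\CT$. Hence there are unique vectors $L_0,L_1,L_2$, differing from $V,e,\te$ by $O(t)$ elements of $\CT$, such that $\Omega(L_i,\CT)=0$. Put $\Sigma_{ij}=\Omega(L_i,L_j)$ and
$$
\Sigma=\Sigma_{01}\,v\wedge\sigma+\Sigma_{02}\,v\wedge\tilde\sigma+\Sigma_{12}\,\sigma\wedge\tilde\sigma,\qquad \Omega_\perp=\Omega-\Sigma .
$$
The $L_i$ annihilate $\Omega_\perp$, so $\Omega_\perp^4=0$. Also $\Sigma^2=0$. Therefore
\begin{equation}\label{powers}
\Omega^4=4\,\Omega_\perp^3\wedge\Sigma,\qquad \Omega^3=\Omega_\perp^3+3\,\Omega_\perp^2\wedge\Sigma,
\end{equation}
and there is a function $J=1+O(t)$ such that, for any 3-form $\psi$,
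\begin{equation}\label{measure}
\Omega_\perp^3\wedge\psi=J\,\psi(L_0,L_1,L_2)\,\nu .
\end{equation}

We call $\alpha$ a \emph{thickening of order $m$} if $\Omega^4=O(t^{m+1})$, or equivalently $\Sigma=O(t^{m+1})$. The $L_i$ then span the kernel of a closed form modulo $t^{m+1}$, so they are in involution to that order.

Two facts allow this equation to be solved order by order. First, adding $t^m\varepsilon$ to $\alpha$ moves each $L_i$ by an $O(t^m)$ element of $\CT$. Since $\Omega(L_i,\CT)=0$, the effect on $\Sigma$ is
\begin{equation}\label{shift}
\Sigma_{ij}\mapsto\Sigma_{ij}+t^m\,\d\varepsilon(L_i,L_j)+O(t^{2m}).
\end{equation}
Second, if $\Sigma=t^m\Sigma^{(m)}+O(t^{m+1})$, then $\d(\Omega^4)=0$ gives $(\d u)^3\wedge\d\Sigma^{(m)}=0$. So $\Sigma^{(m)}$ is a $\dbar_B$-closed 2-form of homogeneity $1-m$. By (\ref{shift}) it can be removed by a choice of $\alpha_m$ precisely when it is exact.

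Let $b$ be a 1-form and $\phi$ a function on $M$, and put $B=\d b$. Define
\begin{equation}\label{alphahat}
\hat\alpha(g,b,\phi)=u+t(\gamma+b)+t^2w\,v,\qquad w=\tfrac12K-B(Y,\tY)+\phi .
\end{equation}

\begin{propn}\label{thick}
The series $\hat\alpha$ is a thickening of order two. It extends to order three if $\phi=-R/12$. In particular, every metric has a thickening of order three of the form
\begin{equation}\label{canonical}
\alpha=u+t\gamma+t^2\Big(\frac K2-\frac R{12}\Big)v+t^3\alpha_3 .
\end{equation}
\end{propn}

\begin{proof}
Begin with $\alpha'=u+t(\gamma+b)$ and put $\varrho=\rho+B$. By (\ref{structure}),
$$
\d\alpha'=n\wedge u+(y-t\sigma)\wedge\tau+(\tilde y+t\tilde\sigma)\wedge\tilde\tau+t\varrho .
$$
The vectors $l_0=V$, $l_1=e+tY$ and $l_2=\te-t\tY$ annihilate the first three terms. As $\varrho$ is horizontal, it follows that
$$
L_i=l_i+t\big(\varrho(l_i,Y)f+\varrho(l_i,\tY)\tilde f-\varrho(l_i,U)H\big),\qquad \Sigma_{ij}=t\varrho(l_i,l_j).
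$$
Explicitly, for $\alpha'$,
\begin{equation}\label{Sigmaprime}
\Sigma_{01}=t^2\varrho(V,Y),\quad \Sigma_{02}=-t^2\varrho(V,\tY),\quad \Sigma_{12}=-t^3\varrho(Y,\tY).
\end{equation}
For any $\alpha=\alpha'+O(t^2)$ we obtain, using (\ref{structure}) for the last equation,
\begin{equation}\label{L}
L_1=e+tY+O(t^2),\quad L_2=\te-t\tY+O(t^2),\quad \d v(L_1,L_2)=2t+O(t^2).
\end{equation}
Note also that $v(L_0)=1$ and $v(L_1)=v(L_2)=0$ exactly.

Now add $t^2wv$ to $\alpha'$. By (\ref{shift}),
\begin{align*}
\Sigma_{01}&=t^2\big(\varrho(V,Y)-e\,w\big)+O(t^3),\\
\Sigma_{02}&=-t^2\big(\varrho(V,\tY)+\te\,w\big)+O(t^3),\\
\Sigma_{12}&=t^3\big(2w-\varrho(Y,\tY)\big)+O(t^4).
\end{align*}
The terms of order $t^2$ vanish by (\ref{raise}). By Lemma \ref{penrose}(b) with $j=-2$, $\Sigma^{(3)}$ is exact if the fibre average of
$$
2w-\varrho(Y,\tY)=2K-3B(Y,\tY)+2\phi
$$
vanishes. By Lemma \ref{averages} that average is $2(\phi+R/12)$.
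\end{proof}

\section{The Lagrangians}\label{lagrangians}

We write $[t^m]$ for the coefficient of $t^m$, and $\eta=\alpha-t\gamma$, which is a global 1-form on $N$. If $M$ is not compact, variations have compact support, and an equality of actions means equality of the fibre-integrated Lagrangians up to an exact form.

Fix a metric and a thickening (\ref{canonical}). Let $\CE\to\A_M$ be a complex vector bundle. The gauge field is
$$
a=a_0+ta_1+t^2a_2+t^3a_3,
$$
where $a_0$ is a connection on $\CE$ and, for $k\geq1$, $a_k$ is an $\mathrm{End}\,\CE$-valued 1-form on $N$ of homogeneity $-k$. Let $\CF$ be its curvature. The action is
\begin{equation}\label{SYM}
S[a]=\frac12[t^3]\int_N\chi\wedge\tr(\CF\wedge\CF),\qquad
\chi=\eta\wedge\big(\Omega^2+t\,\Omega\wedge\d\gamma+t^2(\d\gamma)^2\big).
\end{equation}
We have $\d\chi=\Omega^3-t^3(\d\gamma)^3$. On integrating by parts, the second term contributes a 9-form pulled back from the eight-manifold $\A_M$, which is zero. So for a trivial bundle
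\begin{equation}\label{SCS}
S[a]=[t^3]\int_N\Omega^3\wedge\mathrm{CS}(a),\qquad \mathrm{CS}(a)=\tr\big(\tfrac12a\wedge\d a+\tfrac13a^3\big),
\end{equation}
and for any bundle
\begin{equation}\label{expandYM}
S[a+\varepsilon]=S[a]+[t^3]\int_N\Omega^3\wedge\tr\big(\varepsilon\wedge\CF+\tfrac12\varepsilon\wedge\d_a\varepsilon+\tfrac13\varepsilon^3\big).
\end{equation}

Since $\Omega^3=\Omega_\perp^3+O(t^4)$, equation (\ref{measure}) shows that $S$ depends only on the three components $a(L_i)$ modulo $t^4$. We identify fields for which these agree. The field equation is
\begin{equation}\label{eomYM}
\CF(L_i,L_j)=O(t^4).
\end{equation}
Gauge transformations are invertible series of endomorphisms whose $t^k$ coefficient has homogeneity $-k$.

When the $t^0$ part of (\ref{eomYM}) holds, $a_0$ makes $\CE$ holomorphic on each fibre $Q$. We call $a$ \emph{fibre-trivial} if these holomorphic bundles are trivial. This is the usual hypothesis of the Ward transform. It is stronger than topological triviality, as $\CO(1,0)\oplus\CO(-1,0)$ shows.

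To compare with (\ref{MS}), take flat Euclidean space, where $\alpha=u+t\gamma$. With spinors normalized by $\hat\lambda^A\lambda_A=\hat\pi^{A'}\pi_{A'}=1$, we have $u=\lambda_A\pi_{A'}\d x^{AA'}$ and $\gamma=\hat\lambda^A\d\lambda_A-\hat\pi^{A'}\d\pi_{A'}$. Set
$$
Z=(x^{AA'}\pi_{A'}-t\hat\lambda^A,\ \pi_{A'}),\qquad W=(\lambda_A,\ -x^{AA'}\lambda_A-t\hat\pi^{A'}).
$$
Then $Z\cdot\hat W=0$, $Z\cdot W=-2t$ and $W\cdot\d Z=\alpha$. So $N$ is the boundary of the tube described in \S\ref{review}. On a level set of $Z\cdot W$, the form $(\d W\wedge\d Z)^3$ is a constant multiple of $D^3Z\wedge D^3W/(Z\cdot W)$. By $GL(4,\C)$ invariance it suffices to check this where $Z$ and $W$ have only their first components non-zero, and there it is immediate. Hence
$$
\Omega^3=\mathrm{const}\cdot t^3\,\frac{D^3Z\wedge D^3W}{(Z\cdot W)^4},
$$
and (\ref{SCS}) is a constant multiple of (\ref{MS}).

\subsection{The gravitational version}

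The equation $\Omega^4=0$ is the field equation of abelian Chern-Simons theory in nine dimensions. The coefficient of $t^m$ in $\alpha\wedge\Omega^4$ has homogeneity $5-m$, so integration over the circle selects $m=5$.

We therefore take as fields the vielbein and the forms $\alpha_1,\dots,\alpha_5$ in (\ref{alpha}). Because $\gamma$ is a connection, we define $\frac15\int\alpha\wedge\Omega^4$ by transgression from $t\gamma$:
\begin{equation}\label{SG}
S_G[\alpha]=[t^5]\int_N\eta\wedge\int_0^1(t\,\d\gamma+r\,\d\eta)^4\,\d r .
\end{equation}
The variation of the transgression form is $\delta\alpha\wedge\Omega^4-t^5\delta\gamma\wedge(\d\gamma)^4$, up to an exact form. The second term is pulled back from $\A_M$ and so vanishes. Thus, for all variations including those of the vielbein,
\begin{equation}\label{varG}
\delta S_G=[t^5]\int_N\delta\alpha\wedge\Omega^4 .
\end{equation}

The action has the gauge symmetry
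\begin{equation}\label{gaugeG}
\delta\alpha=\d\mu+\iota_\Xi\Omega,
\end{equation}
since $\Omega$ is closed and $5\,\iota_\Xi\Omega\wedge\Omega^4=\iota_\Xi\Omega^5=0$. Here the function $\mu$ and the complex vector field $\Xi$ are $O(t)$, with $t^k$ coefficients of homogeneity $1-k$ and $-k$. Being $O(t)$, these transformations exponentiate as power series in $t$. Every 1-form that vanishes on $\CD$ is of the form $\iota_\Xi\d u$. So at a given order, (\ref{gaugeG}) removes any 1-form whose restriction to $\CD$ is $\dbar_B$-exact.

\section{Relation to the space-time actions}\label{reduction}

In both actions the upper half of the Taylor coefficients appear linearly. They impose equations on the lower half that can be solved on the fibres, without using any space-time field equation.

\subsection{Yang-Mills theory}

Let $A$ be a connection on a bundle $E\to M$, with curvature $F$, and let $\varphi$ be a section of $\mathrm{End}\,E$. Define
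\begin{equation}\label{ahat}
\hat a(A,\varphi)=p^*A+t\big(\varphi-F(Y,\tY)\big)v .
\end{equation}

\begin{thm}\label{thmYM}
Let $g$ be any smooth metric, of any signature, on an oriented four-manifold.

(i) The action (\ref{SYM}) is affine in $a_2$ and $a_3$, which impose $\CF(L_i,L_j)=O(t^2)$. Up to gauge, the fibre-trivial solutions of this constraint are exactly the fields $a=\hat a(A,\varphi)+O(t^2)$, where $(E,A,\varphi)$ is arbitrary and is determined by $a$ up to isomorphism. For these fields
\begin{equation}\label{redYM}
S[a]=\int_M\tr\Big(-\frac16F_{ab}F^{ab}+\varphi^2\Big)\vol .
\end{equation}

(ii) The map $a\mapsto A$ is a bijection from gauge equivalence classes of fibre-trivial solutions of (\ref{eomYM}) to gauge equivalence classes of Yang-Mills connections on $(M,g)$.
\end{thm}

\begin{proof}
(i) If $\varepsilon=O(t^2)$, only the linear term in (\ref{expandYM}) survives. This proves the first assertion.

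Suppose that $a$ is fibre-trivial and satisfies the constraint. The holomorphic sections of $\CE$ over the fibres are the kernels of a smooth family of elliptic operators and have constant dimension. They therefore form a smooth bundle $E\to M$, and $\CE=p^*E$. In a frame pulled back from $M$ we have $a_0(e)=a_0(\te)=0$. The remaining equations of order $t^0$ say that $e$ and $\te$ annihilate $a_0(V)$. By (\ref{hol}), $a_0(V)=A(V)$ for a unique connection $A$. So we may take $a=p^*A+O(t)$.

Put $s=F(Y,\tY)$ and $z=\varphi-s$. By (\ref{L}), the curvature of $\hat a=p^*A+tzv$ satisfies
\begin{equation}\label{curvhat}
\begin{aligned}
\CF(L_0,L_1)&=t\big(F(V,Y)-e\,z\big)+O(t^2),\\
\CF(L_0,L_2)&=-t\big(F(V,\tY)+\te\,z\big)+O(t^2),\\
\CF(L_1,L_2)&=t^2(2z-s)+O(t^3).
\end{aligned}
\end{equation}
The terms of order $t$ vanish by (\ref{raise}), so $\hat a$ satisfies the constraint. Any other solution with the same $A$ differs from it at order $t$ by a closed 1-form of homogeneity $-1$. By Lemma \ref{penrose}(a), that is a gauge transformation plus a change of $\varphi$. A gauge transformation between two fields $\hat a+O(t^2)$ is holomorphic on the fibres at order $t^0$, so at that order it comes from $M$. Once this is factored out, its order $t$ part is a holomorphic section of $\CO(-1,-1)$ and vanishes. This gives the uniqueness of $(E,A,\varphi)$.

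Because the constraint holds, $S[a]=S[\hat a]$. We first show that $S[p^*A]=0$. For (\ref{canonical}), $\eta$ has no term of order $t$, so every term of $[t^3]\chi$ contains a factor $u$ or $\d u$. Both have zero product with the horizontal 4-form $\tr F\wedge F$.

Now use (\ref{expandYM}) with $\varepsilon=tzv$. The cubic term vanishes, and $\tr(\varepsilon\wedge\d_A\varepsilon)=t^2\tr(z^2)\,v\wedge\d v$. By (\ref{measure}) and (\ref{L}),
$$
S[\hat a]=[t^3]\int_N J\tr\Big(tz\,F(L_1,L_2)+\frac{t^2}2z^2\,\d v(L_1,L_2)\Big)\nu
=\int_M\big\langle\tr(z^2-zs)\big\rangle\vol .
$$
The last integrand is $\langle\tr(\varphi^2-3\varphi s+2s^2)\rangle$, and Lemma \ref{averages} gives (\ref{redYM}).

(ii) Let $a=\hat a(A,\varphi)+O(t^2)$ solve (\ref{eomYM}). Vary $A$ and $\varphi$, keeping the $O(t^2)$ remainder fixed. By (i), $(A,\varphi)$ is a critical point of (\ref{redYM}). So $\varphi=0$ and $A$ is a Yang-Mills connection.

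Conversely, let $A$ be a Yang-Mills connection and start from $\hat a(A,0)$. Suppose that $\CF(L_i,L_j)$ first fails to vanish at order $t^m$, with $m\leq3$. Its leading coefficient $\CF^{(m)}$ has homogeneity $-m$, and is $\dbar_B$-closed because $\Omega^3\wedge\CF$ is covariantly closed. If it is exact, it can be removed by a choice of $a_m$.

For $m=2$, (\ref{curvhat}) gives $\CF^{(2)}(e,\te)=-3s$. This has zero average, so $a_2$ exists by Lemma \ref{penrose}(b). For $m=3$, vary $A$ in $\hat a(A,0)+t^2a_2$. Then $\delta a=p^*\delta A+O(t)$, and (\ref{expandYM}) gives
$$
\delta S=\int_M\big\langle\tr\big(\delta A(V)\,\CF^{(3)}(e,\te)\big)\big\rangle\vol .
$$
By (i) this is also the variation of (\ref{redYM}), which vanishes for every $\delta A$. By (\ref{hol}) this is the hypothesis of Lemma \ref{penrose}(b) for $j=-3$, so $a_3$ exists.

Finally, if two solutions first differ at order $t^m$ with $m=2$ or $3$, the difference is a closed 1-form of homogeneity $-m$. By Lemma \ref{penrose}(a) it is exact, and a gauge transformation removes it.
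\end{proof}

\subsection{Conformal gravity}

Let $\CG=C^2-2\mathring R^2+\frac16R^2$ be the Gauss-Bonnet density, which does not contribute to field equations.

\begin{thm}\label{thmG}
(i) The action (\ref{SG}) is affine in $\alpha_3,\alpha_4,\alpha_5$, which impose $\Omega^4=O(t^3)$. Up to gauge, the solutions of this constraint are exactly the fields $\alpha=\hat\alpha(g,b,\phi)+O(t^3)$, with $g$, $b$ and $\phi$ arbitrary. For these fields
\begin{equation}\label{redG}
S_G[\alpha]=\int_M\Big(\frac1{15}C_{abcd}C^{abcd}-\frac1{24}\CG-\frac23B_{ab}B^{ab}+4\Big(\phi+\frac R{12}\Big)^2\Big)\vol .
\end{equation}

(ii) The series $\hat\alpha(g,b,\phi)$ extends to a thickening of order five if and only if $(g,b,\phi)$ is a critical point of (\ref{redG}). The extension is then unique up to gauge.
\end{thm}

\begin{proof}
(i) Integrating (\ref{varG}) along a line with the vielbein fixed gives
\begin{equation}\label{expandG}
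S_G[\alpha+\varepsilon]=S_G[\alpha]+[t^5]\int_N\big(\varepsilon\wedge\Omega^4+2\,\varepsilon\wedge\d\varepsilon\wedge\Omega^3\big)\qquad\text{for }\varepsilon=O(t^2).
\end{equation}
If $\varepsilon=O(t^3)$ only the linear term survives, which proves the first assertion.

Since $\d\gamma$ vanishes on $\CD$, the constraint at order $t$ is $\dbar_B\alpha_1=0$. By Lemma \ref{penrose}(a) with $j=0$, and (\ref{gaugeG}), we may take $\alpha_1=b$. At order $t^2$, Proposition \ref{thick} supplies a solution. By (\ref{shift}), any other differs from it by a closed form of homogeneity $-1$, that is, by a gauge transformation and a change of $\phi$. So $\alpha=\hat\alpha+O(t^3)$ and $S_G[\alpha]=S_G[\hat\alpha]$.

To evaluate this, expand about $\alpha'=u+t(\gamma+b)$ with $\varepsilon=t^2wv$. For $\alpha'$, the $t^5$ coefficient of the integrand in (\ref{SG}) is built from $b$, $\d b$ and $\d\gamma$ alone. It is pulled back from $\A_M$, so $S_G[\alpha']=0$. With $\Omega=\d\alpha'$, equations (\ref{powers}), (\ref{measure}), (\ref{Sigmaprime}) and (\ref{L}) give
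\begin{align*}
\varepsilon\wedge\Omega^4&=4t^2w\,J\,\Sigma_{12}\,\nu=-4t^5w\,\varrho(Y,\tY)\,\nu+O(t^6),\\
2\,\varepsilon\wedge\d\varepsilon\wedge\Omega^3&=2t^4w^2\,v\wedge\d v\wedge\Omega^3=4t^5w^2\,\nu+O(t^6).
\end{align*}
Put $s=B(Y,\tY)$, so that $w=\frac12K-s+\phi$ and $\varrho(Y,\tY)=s-K$. Then
$$
S_G[\hat\alpha]=4\int_M\big\langle(\tfrac12K-s+\phi)(\tfrac32K-2s+\phi)\big\rangle\vol .
$$
By Lemma \ref{averages}, the average equals
\begin{multline*}
\frac34\Big\langle\Big(K-\frac R{12}\Big)^2\Big\rangle+2\langle s^2\rangle+\Big(\phi+\frac R{12}\Big)^2-\frac14\Big(\frac R{12}\Big)^2\\
=\frac{C^2}{160}+\frac{\mathring R^2}{48}-\frac{R^2}{576}-\frac{B_{ab}B^{ab}}6+\Big(\phi+\frac R{12}\Big)^2 .
\end{multline*}
Now $\mathring R^2/48-R^2/576=(C^2-\CG)/96$ and $\frac1{160}+\frac1{96}=\frac1{60}$, which gives (\ref{redG}).

(ii) A thickening of order five is a critical point of $S_G$ by (\ref{varG}). Varying $g,b,\phi$ with $\alpha_3,\alpha_4,\alpha_5$ fixed and using (i), we see that $(g,b,\phi)$ is critical for (\ref{redG}).

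Conversely, let $(g,b,\phi)$ be critical. Then $\phi=-R/12$, so $\alpha_3$ exists by Proposition \ref{thick}. Vary $b$ in $\hat\alpha+t^3\alpha_3$. Then $\delta\alpha=t\,\delta b+O(t^2)$, and (i) and (\ref{varG}) give
$$
0=\delta S_G=4\int_M\big\langle\delta b(V)\,\Sigma^{(4)}(e,\te)\big\rangle\vol .
$$
By Lemma \ref{penrose}(b) with $j=-3$, $\alpha_4$ exists. With $\alpha_4$ included, vary the vielbein by $\delta\vartheta=k\vartheta$, where $k$ is symmetric and trace-free. Then $\delta\alpha=k(V,\cdot\,)+O(t)$, and in the same way
$$
0=\delta S_G=4\int_M\big\langle k(V,V)\,\Sigma^{(5)}(e,\te)\big\rangle\vol .
$$
By Lemma \ref{penrose}(b) with $j=-4$, $\alpha_5$ exists. Uniqueness follows order by order from Lemma \ref{penrose}(a) with $j=-2,-3,-4$.
\end{proof}

Conformal invariance was not used in this calculation. The fact that $\mathring R^2$ and $R^2$ appear only in the Gauss-Bonnet combination is therefore a check on the coefficients. For $b=0$ and $\phi=-R/12$, part (ii) says that the thickening reaches fifth order exactly when the Bach tensor vanishes. This agrees with Baston \& Mason (1987) and LeBrun (1991), and exhibits their obstruction as an Euler-Lagrange expression on ambitwistor space.

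In perturbation theory the metric need not be put in by hand. Replace the leading term $u$ by an arbitrary 1-form $\alpha_0$ of homogeneity one. Then $\alpha_5$ imposes $(\d\alpha_0)^4=0$, and the full field equation is $\Omega^4=O(t^6)$. Suppose that $\alpha_0$ solves this constraint and is a formal deformation of $u$ in a second parameter. At the first order at which it differs from the form $u$ of a vielbein, the difference is $\dbar_B$-closed. By Lemma \ref{penrose}(a) with $j=1$, it is a change $k(V,\cdot\,)$ of the vielbein plus a transformation (\ref{gaugeG}) of order $t^0$. By induction, $\alpha_0$ is formally gauge equivalent to the form $u$ of a deformed vielbein.

\section{Perturbation theory}\label{pert}

We return to the gauge theory on a fixed metric, and integrate out all the modes along $Q$ other than $A$ and $\varphi$. We use the harmonic gauge of Woodhouse (1985), which Boels, Mason \& Skinner (2007) applied to the chiral twistor action. Here the auxiliary fields and ghosts interact, so loop corrections have to be excluded by an argument. Their propagators will be supported on the diagonal of $M\times M$, so we may work in a local trivialization of $E$.

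\subsection{Gauge fixing, propagators and vertices}

Let $\CA$ be the algebra of matrix-valued forms along the $L_i$, modulo $t^4$, whose $t^k$ coefficient has homogeneity $-k$. We write its elements in the basis $v,\sigma,\tilde\sigma$. Give $t$ \emph{grade} two, $v$ grade one, and everything else grade zero. Grades add under multiplication and are at most seven.

The differential on $\CA$ is $\d_t=\dbar_Q+\d'$, where $\dbar_Q$ preserves the grade and $\d'$ strictly raises it. Indeed, the $t^0$ part of $\d'$ is $v\wedge\nabla_V$, and every other part supplies at least one $t$ and removes at most one $v$.

The Hodge decomposition on the fibres preserves the grade. The harmonic 0-forms are the functions on $M$. By (\ref{hol}) and the vanishing of $H^1(Q,\CO(m,m))$, the harmonic 1-forms are $A(V)v+t\varphi v$. Hence each field has a unique expression
\begin{equation}\label{split}
a=p^*A+t\varphi v+\xi+\dbar_Q\zeta,\qquad \xi,\zeta\in\mathrm{Im}\,\dbar_Q^* .
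\end{equation}
The linear map $a\mapsto\zeta(a)$ does not lower the grade, because $p^*A=A(V)v+O(t)$.

We impose the gauge $\zeta=0$. The remaining symmetry is that of space-time gauge transformations, which act on $A$ as usual and on $\varphi$ and $\xi$ by conjugation. The Faddeev-Popov term is
$$
\big(\bar c,\ \zeta(\d_tc+[a,c])\big),
$$
where $c$ is a 0-form in $\mathrm{Im}\,\dbar_Q^*$ and $\bar c$ lies in the dual space. We give grade $7-m$ to the component of $\bar c$ dual to grade $m$.

As the free action we take
$$
\frac12[t^3]\int_N(\d u)^3\wedge\tr(\xi\wedge\dbar_Q\xi)+(\bar c,c).
$$
It is non-degenerate by Serre duality and Hodge theory. The $\xi$ propagator is $\dbar_Q^{-1}$ on the fibres, times a delta function on $M$. Every other term of the gauge-fixed action is treated as a vertex, with $A$ and $\varphi$ as external fields of grades one and three. The Feynman rules have three properties.
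\begin{enumerate}
\item[(P1)] A propagator joins components whose grades add to exactly seven.
\item[(P2)] The grades of the legs of a vertex add to at most seven.
\item[(P3)] If a vertex has two internal legs and no others, their grades add to at most six.
\end{enumerate}
For the terms coming from (\ref{SCS}), (P2) holds because $\CA$ vanishes above grade seven. Property (P3) holds because, by (\ref{measure}), such a vertex contains $\d'$ or $J-1$. For the ghost terms, both follow because $\zeta$ does not lower the grade, $\zeta(\dbar_Qc)=c$, and $\d'$ raises the grade.

\subsection{The effective action on space-time}

\begin{thm}\label{thmloop}
In the gauge $\zeta=0$, every connected Feynman graph built from the $\xi$ and ghost propagators that contains a loop vanishes identically. The tree graphs sum to (\ref{redYM}). So the effective action for $A$ and $\varphi$ is (\ref{redYM}) to all orders in $\hbar$.
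\end{thm}

\begin{proof}
Consider a connected graph with $n_V$ vertices, $n_E$ propagators and $\ell=n_E-n_V+1$ loops. Its integrand is a finite sum over assignments of grades to the legs. Let $m$ be the total grade of the external legs. By (P1) and (P2), a non-zero term requires $7n_E+m\leq7n_V$, that is,
$$
m\leq7(1-\ell).
$$
External legs have positive grade. So if $\ell\geq1$, then $\ell=1$ and there are no external legs. In that case $n_E=n_V$, and as every vertex has at least two legs, each has exactly two. Then (P3) requires $7n_E\leq6n_V$, which is impossible.

The trees sum to the value of $S$ at its formal critical point in $\xi=\sum t^k\xi_k$. The equations obtained by varying $\xi_3$ and $\xi_2$ involve only $\xi_0,\xi_1,A$ and $\varphi$. They express each component of $\dbar_Q\xi_0$ and $\dbar_Q\xi_1$ in terms of the external fields, components of lower grade, and products of fields. They therefore have a unique formal solution. Now $F(Y,\tY)$ has zero fibre average, so $F(Y,\tY)v\in\mathrm{Im}\,\dbar_Q^*$, and $\hat a(A,\varphi)$ lies in our gauge. It satisfies the constraint, so the solution is $\xi_0=0$, $\xi_1=-F(Y,\tY)v$. By Theorem \ref{thmYM}(i), the action is then (\ref{redYM}) whatever the values of $\xi_2$ and $\xi_3$.
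\end{proof}

The loop integrands vanish before any integration is performed. No value has to be assigned to $\delta^4(0)$, and they still vanish after any smoothing of the propagators that respects (P1). The determinant of the free action is that of operators on the standard quadric and does not involve the gauge field. The field $\varphi$ is Gaussian and algebraic. What remains is ordinary Yang-Mills perturbation theory on $(M,g)$, which needs its usual gauge fixing and renormalization.

\section{Conclusions}

The ambitwistor action of Mason and Skinner does not depend on flatness or on Euclidean signature. Once its measure is written as $(\d\alpha)^3$, it extends to every four-dimensional metric. Its reduction to space-time is exact in perturbation theory, which answers their question about loops for the bosonic theory in harmonic gauge. The form $\alpha$ is in turn the field of a Chern-Simons theory that describes conformal gravity with both chiralities on the same footing.

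Theorem \ref{thmloop} integrates over the fibres first. We have not shown that other gauges, or a quantization using only counterterms local on $\A_M$, give the same answer. That stronger statement is the one relevant to the approach to colour-kinematics duality in Borsten {\it et al.} (2023), and anomalies like those of Costello (2021) could obstruct it. We make no claim about the quantization of (\ref{SG}).

The two actions can be added, with (\ref{SYM}) built from the thickening (\ref{canonical}) of the dynamical metric. By Theorems \ref{thmYM} and \ref{thmG} the sum reduces to conformal gravity coupled to Yang-Mills and Maxwell fields. It remains to find a coupling in which the same unconstrained $\alpha$ appears in both terms, to supersymmetrize the construction, and to break conformal invariance so as to reach Einstein gravity.

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

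Adamo, T., and Mason, L. (2014) Conformal and Einstein gravity from twistor actions, Class.\ Quant.\ Grav.\ {\bf 31}, 045014, arXiv:1307.5043.

Ba\~nados, M., Garay, L.J., and Henneaux, M. (1996) The dynamical structure of higher dimensional Chern-Simons theory, Nucl.\ Phys.\ {\bf B476}, 611.

Baston, R.J., and Mason, L.J. (1987) Conformal gravity, the Einstein equations and spaces of complex null geodesics, Class.\ Quant.\ Grav.\ {\bf 4}, 815--826.

Boels, R., Mason, L., and Skinner, D. (2007) Supersymmetric gauge theories in twistor space, JHEP {\bf 02}, 014, hep-th/0604040.

Borsten, L., Jur\v{c}o, B., Kim, H., Macrelli, T., Saemann, C., and Wolf, M. (2023) Kinematic Lie algebras from twistor spaces, Phys.\ Rev.\ Lett.\ {\bf 131}, 041603, arXiv:2211.13261.

Borsten, L., Jur\v{c}o, B., Kim, H., Saemann, C., and Wolf, M. (2025) Ambitwistor Yang-Mills theory revisited, Ann.\ Henri Poincar\'e, arXiv:2408.16727.

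Costello, K. (2021) Quantizing local holomorphic field theories on twistor space, arXiv:2111.08879.

Isenberg, J., Yasskin, P., and Green, P. (1978) Non-self-dual gauge fields, Phys.\ Lett.\ {\bf 78B}, 462--464.

LeBrun, C. (1986) Thickenings and gauge fields, Class.\ Quant.\ Grav.\ {\bf 3}, 1039--1059.

LeBrun, C. (1991) Thickenings and conformal gravity, Comm.\ Math.\ Phys.\ {\bf 139}, 1--43.

Mason, L.J. (2005) Twistor actions for non-self-dual fields, JHEP {\bf 10}, 009, hep-th/0507269.

Mason, L.J., and Skinner, D. (2005) An ambitwistor Yang-Mills Lagrangian, hep-th/0510262.

Movshev, M. (2004) Yang-Mills theory and a superquadric, hep-th/0411111.

Nair, V.P., and Schiff, J. (1990) A K\"ahler-Chern-Simons theory and quantization of instanton moduli spaces, Phys.\ Lett.\ {\bf B246}, 423.

Penrose, R., and MacCallum, M.A.H. (1973) Twistor theory: an approach to the quantisation of fields and space-time, Phys.\ Rep.\ {\bf 6}, 241.

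Souriau, J.-M. (1974) Mod\`ele de particule \`a spin dans le champ \'electromagn\'etique et gravitationnel, Ann.\ Inst.\ H.\ Poincar\'e {\bf A20}, 315.

Witten, E. (1978) An interpretation of classical Yang-Mills theory, Phys.\ Lett.\ {\bf 77B}, 394--398.

Woodhouse, N.M.J. (1985) Real methods in twistor theory, Class.\ Quant.\ Grav.\ {\bf 2}, 257--291.

\endgroup
\end{document}
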